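\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\avl}{\langle\lambda\rangle}

\begin{document}

\title{A Space-Time Foam Criterion for Supersymmetry Breaking by the Barbero-Immirzi Superfield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Barbero-Immirzi superfield in $N=1$ supergravity with a general shift-symmetric K\"ahler potential, and show that:
(i) its scalar potential is given exactly by an average of the function that decides whether Euclidean wormholes exist,
(ii) if the superpotential has a constant term, a non-trivial non-negative potential requires such wormholes,
(iii) if the theory lies below the wormhole threshold at weak coupling but has a wormhole elsewhere, one gaugino condensate with a tuned exponent gives a Minkowski minimum, with the dilatino as Goldstino and an arbitrarily light gravitino, and
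(iv) this is realized by a model solvable in closed form, whose potential is non-negative everywhere.
We also show that the gravitino condensation proposed previously for this purpose cannot yield a parametrically light gravitino.
\end{abstract}

\maketitle

\section{Introduction}

A theory of supersymmetry breaking has to identify the Goldstino, allow a gravitino far lighter than the Planck mass, and possess a stable vacuum of almost zero energy. It would be economical if the gravitational sector supplied the multiplet responsible. One candidate is the dilaton/axion superfield obtained by making the Barbero-Immirzi parameter dynamical~\cite{GKY}.

Ellis and Mavromatos~\cite{EM} proposed that space-time foam gives this superfield an $F$-term, so that its fermion becomes the Goldstino. In their scenario a gravitino condensate~\cite{JS} cancels the vacuum energy. A dilaton factor enhancing the four-gravitino coupling keeps the gravitino light and protects the condensate from metric fluctuations~\cite{BO}. The dilaton potential was left unspecified, so the existence of the $F$-term was an assumption. Later work included graviton loops and the kinetic term of the condensate~\cite{AHM,EM2,AHM2}, but still took the supersymmetry breaking as input and relied on the enhanced coupling for a light gravitino.

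In this paper we derive a connection between foam and supersymmetry breaking that does not depend on a microscopic model. Short-distance effects, including any due to D-particles, may correct the K\"ahler potential in any way compatible with the shift symmetry of the axion and with mild conditions at weak coupling. By foam we mean the topology-changing configurations visible in the effective theory, namely the Euclidean wormholes of the Barbero-Immirzi axion.

Our starting-point is a coincidence. For $K=-n\ln(T+\overline T)$, regular wormholes exist only if $n>3$~\cite{GS,AOP,MRVV}. A supersymmetry-breaking Minkowski vacuum with massive scalars also requires $n>3$~\cite{GRS}. The Barbero-Immirzi superfield has $n=3$ classically, so corrections decide both questions. We show that they do not decide them independently: an exact integral transform relates the wormholes to the scalar potential. From it we obtain a necessary condition and a sufficient condition for the kind of vacuum sought in~\cite{EM}, and an explicit example.

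Several ingredients are known. Stabilization by one gaugino condensate and a corrected K\"ahler potential goes back to~\cite{BD,Casas,BGW}, and the geodesic criterion for wormholes to~\cite{AOP}. Wormholes have also been discussed as sources or signals of superpotentials~\cite{PSS,MRVV,LM}, most recently in connection with the imaginary distance bound~\cite{IDB}. The analyses of~\cite{MRVV,LM} concern homogeneous $e^{-K}$. To our knowledge, the transform and the resulting criteria for supersymmetry breaking are new.

\section{The Barbero-Immirzi Superfield and Gravitino Condensation}

\subsection{The effective supergravity theory}

We set $M_P=\kappa^{-1}=(8\pi G_N)^{-1/2}$ to unity unless it is shown. The Barbero-Immirzi superfield action is~\cite{GKY}
\be\label{action}
S=-3\int d^4x\,d^2\theta\,{\cal E}\,T\,{\cal R}+{\rm h.c.}
=-3\int d^4x\,d^4\theta\,E^{-1}\,(T+\overline T)\,,
\ee
where $-3T$ is the superfield called ${\cal Z}$ in~\cite{GKY,EM}. We write its scalar component as $T=t/2+ib$, so that the Barbero-Immirzi parameter is $\gamma=t/2b$. The action has the no-scale K\"ahler potential $K=-3\ln t$~\cite{noscale}, from which the form used in~\cite{EM} differs by a K\"ahler transformation. It has no superpotential, and by itself it does not break supersymmetry.

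A constant $b$ multiplies a total derivative, so (\ref{action}) is invariant under shifts of $b$. We therefore allow any smooth function $K(t)$ on an interval $(t_-,\infty)$ such that
\be\label{class}
K''>0\,,\qquad K',\,K''\to0\quad(t\to\infty)\,,\qquad K'''<0\quad\hbox{for large }t\,.
\ee
The first condition excludes ghosts. The others hold whenever $K$ and its derivatives approach their classical forms at weak coupling, $t\to\infty$. Note that $K'<0$ everywhere.

With a superpotential $W(T)$, the scalar Lagrangian is~\cite{CFGV}
\be\label{lag}
{\cal L}=-\tfrac12(\partial\phi)^2-\tfrac12f^2(\partial b)^2-V\,,\qquad
V=e^K\left(\frac{|W_T+K'W|^2}{K''}-3|W|^2\right),
\ee
where $f=\sqrt{2K''}$ is the axion decay constant and $d\phi=\frac12f\,dt$. The gravitino mass is $m_{3/2}=e^{K/2}|W|$. We also need the local dilaton coupling $\beta$ and its classical value $\beta_0$:
\be\label{beta}
\beta\equiv-\frac{d\ln f}{d\phi}\,,\qquad \frac{df}{dt}=-\beta K''\,,\qquad \beta_0=\sqrt{2/3}\,.
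\ee
For $K=-n\ln t$ one has $\beta=\sqrt{2/n}$.

\subsection{Why gravitino condensation does not give a light gravitino}

In~\cite{EM} the four-gravitino coupling in the Einstein frame is taken to be $\tilde\kappa=\kappa e^{-\varphi}$, with $\varphi$ the dilaton. The one-loop potential then falls from a value $V_0$ at zero condensate to a vanishing minimum, with
\be\label{EMvalues}
\Lambda=\tilde\kappa^{-1}\,,\qquad \sqrt{V_0}=(1.796\,\tilde\kappa^2)^{-1}\,,\qquad m_{3/2}=2.408\,\tilde\kappa^{-1}\,,
\ee
where $\Lambda$ is the cut-off. A light gravitino requires $\tilde\kappa\gg\kappa$. There are two independent obstacles to this.

The first is that the enhancement cancels. In the Jordan frame one function $\Omega\propto e^{-2\varphi}$ multiplies the Einstein term, the gravitino kinetic term and the four-gravitino term. For constant $\Omega$, substitute
\be
e^a_\mu\to\Omega^{-1/2}e^a_\mu\,,\qquad \psi_\mu\to\Omega^{-1/4}\psi_\mu\,.
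\ee
Besides $\det e$, the three terms contain two, three and four inverse vierbeins, and zero, two and four gravitinos. They therefore scale as $\Omega^{-2+1}$, $\Omega^{-2+3/2-1/2}$ and $\Omega^{-2+2-1}$, that is, all as $\Omega^{-1}$. The rescaling that normalizes the first two terms also removes $\Omega$ from the third. Hence $\tilde\kappa=\kappa$, as in the general Lagrangian of~\cite{CFGV}.

One might nevertheless postulate a large $\tilde\kappa$, on the grounds that supersymmetry is realized non-linearly. The second obstacle is then causality. Let $\sigma$ be the canonically-normalized condensate, with potential $V(\sigma)$ and gravitino mass $m(\sigma)$. In a homogeneous background the longitudinal gravitino has the sound speed~\cite{KLM,BCD}
\be
c_s^2=\frac{(\frac12\dot\sigma^2-V-3m^2)^2+4\dot m^2}{(\frac12\dot\sigma^2+V+3m^2)^2}
=1-\frac{2\dot\sigma^2\left[V+3m^2-2(dm/d\sigma)^2\right]}{(\frac12\dot\sigma^2+V+3m^2)^2}\,.
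\ee
As observed in~\cite{BCD}, $c_s\le1$ requires
\be\label{causal}
2\,(dm/d\sigma)^2\le V+3m^2\,.
\ee
This is automatic when supersymmetry is linearly realized, and is a constraint otherwise.

Suppose that $V\le V_0$ while $m$ grows from $m_{3/2}/2$ to $m_{3/2}$. Integrating (\ref{causal}), the distance travelled by the condensate obeys
\be\label{distance}
\Delta\sigma\ge\sqrt{\tfrac23}\,M_P\left[\sinh^{-1}\mu-\sinh^{-1}\frac\mu2\right],\qquad
\mu\equiv\frac{\sqrt3\,m_{3/2}M_P}{\sqrt{V_0}}\,.
\ee
The bracket increases with $\mu$. The values (\ref{EMvalues}) give $\mu=7.49\,\tilde\kappa/\kappa$, so $\Delta\sigma>0.55\,M_P$ for every $\tilde\kappa\ge\kappa$.

On the other hand, the kinetic term of the condensate comes from flat-space gravitino loops~\cite{EM2,AHM2}. With (\ref{EMvalues}) their only scale is $\tilde\kappa^{-1}$, so $\Delta\sigma=c_0/\tilde\kappa$ for some pure number $c_0$ independent of $\tilde\kappa/\kappa$. It follows that
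\be
m_{3/2}>1.3\,M_P/c_0\,.
\ee
Thus \emph{the gravitino mass in (\ref{EMvalues}) cannot be lowered parametrically by raising $\tilde\kappa$ without making the effective theory acausal}.

The bound (\ref{distance}) is similar in spirit to the bound on the superpotential in~\cite{DFK}. It says that a field which cancels the vacuum energy by generating $m_{3/2}$ must have a Planckian range. The scalar in $T$ has such a range, so we now study its potential directly.

\section{Wormhole Foam and Supersymmetry Breaking}

\subsection{Wormholes of the Barbero-Immirzi axion}

We first recall the wormhole equations~\cite{GS,AOP}, keeping $f(\phi)$ general. Setting $W=0$ and dualizing $b$ to a three-form $H$, the Euclidean Lagrangian is
\be
{\cal L}_E=-\tfrac12R+\tfrac12(\partial\phi)^2+\frac{1}{12f^2}H_{\mu\nu\rho}H^{\mu\nu\rho}\,.
\ee
By a \emph{wormhole} we mean a smooth $O(4)$-symmetric solution with two asymptotically flat ends, at each of which $t$ tends to a point of $(t_-,\infty)$.

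Take $ds^2=dr^2+\rho(r)^2d\Omega_3^2$, and let $H$ be $Q$ times the volume form of the unit three-sphere. The field equations are
\be
\rho^3\frac{d}{dr}\left(\rho^3\frac{d\phi}{dr}\right)=\frac{\beta Q^2}{f^2}\,,\qquad
\left(\frac{d\rho}{dr}\right)^2=1-\frac{C^2}{6\rho^4}\,,\qquad
C^2\equiv\frac{Q^2}{f^2}-\rho^6\left(\frac{d\phi}{dr}\right)^2 .
\ee
The first equation makes $C^2$ constant. A throat requires $C^2>0$, and has radius $\rho_0=(C^2/6)^{1/4}$. With $d\tau=C\,dr/\rho^3$ and $q=|Q|/C$, the dilaton obeys
\be\label{particle}
\left(\frac{d\phi}{d\tau}\right)^2=\frac{q^2}{f^2}-1\,,\qquad \frac{d^2\phi}{d\tau^2}=\frac{\beta q^2}{f^2}\,.
\ee
The range of $\tau$ between the throat and either end is
\be
\tau_0=\int_{\rho_0}^\infty\frac{C\,d\rho}{\rho^3\sqrt{1-\rho_0^4/\rho^4}}=\frac{\pi C}{4\rho_0^2}=\frac{\pi}{2\beta_0}\,.
\ee
Wormholes therefore correspond to solutions of (\ref{particle}) that exist on a closed interval of length $2\tau_0$. At fixed $q$ the throat can be made as large as desired by increasing $Q$.

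Let $I=(t_1,\infty)$ be the largest half-line on which $K'''<0$, or equivalently $\beta>0$. On $I$ we may use $f\in(0,f_1)$ as a coordinate. For $q<f_1$ there is a trajectory of (\ref{particle}) that turns at $f=q$ and runs towards $f=0$ on both sides. The time it takes to get there, in units of $\tau_0$, is
\be\label{index}
\lambda(q)=\frac{2}{\pi}\int_0^q\frac{\beta_0}{\beta(f)}\,\frac{df}{\sqrt{q^2-f^2}}\,.
\ee
We call $\lambda$ the \emph{foam index}. A wormhole exists on this trajectory if and only if $\lambda(q)>1$. For $K=-n\ln t$ we recover $\lambda=\sqrt{n/3}$. The classical action (\ref{action}) lies exactly at threshold, the case called marginally degenerate in~\cite{MRVV}.

Two remarks will let us handle the region outside $I$.

(a) If $t_1>t_-$, a wormhole exists. Indeed $\beta(t_1)=0$, so the constant $t=t_1$ solves (\ref{particle}) for all $\tau$, with $q=f_1$.

(b) If any wormhole exists, then $\beta<\beta_0$ somewhere. Otherwise $d^2\phi/d\tau^2>0$ everywhere, and a trajectory consists of at most two monotonic pieces. Since $f$ stays positive at the end-points, each piece lasts less than $\int_0^q df/(\beta_0\sqrt{q^2-f^2})=\tau_0$, and the total falls short of $2\tau_0$.

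\subsection{The scalar potential as an average over the foam}

Equation (\ref{index}) has the form of Abel's integral equation, familiar from the reconstruction of a potential well from its periods of oscillation~\cite{LL}. This suggests defining, at the point of $I$ with decay constant $f$,
\be\label{average}
\avl\equiv\frac1f\int_0^f\frac{q\,\lambda(q)\,dq}{\sqrt{f^2-q^2}}=\int_0^{\pi/2}\lambda(f\sin\theta)\,\sin\theta\,d\theta\,.
\ee
The weight is positive and has unit integral. Thus $\avl$ is a mean of the foam index over all trajectories that turn at weaker coupling.

We insert (\ref{index}) in (\ref{average}) and exchange the integrations, which is allowed because the integrand is positive. Using
\be
\int_u^f\frac{q\,dq}{\sqrt{(f^2-q^2)(q^2-u^2)}}=\frac\pi2\,,
\ee
and then (\ref{beta}) and (\ref{class}), we find
\be\label{identity}
\avl=\frac{\beta_0}{f}\int_0^f\frac{du}{\beta(u)}=\frac{\beta_0}{f}\int_t^\infty K''\,dt=-\frac{K'}{\sqrt{3K''}}\,.
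\ee
The right-hand side is the combination whose departure from unity measures the violation of no-scale structure. Substituting in (\ref{lag}), we obtain our central result: \emph{for every K\"ahler potential in the class (\ref{class}) and every superpotential, the scalar potential on $I$ is}
\be\label{master}
V=3\,e^K\left(\left|\avl\,W-\frac{\beta_0}{f}\,W_T\right|^2-|W|^2\right).
\ee
For a constant superpotential this becomes
\be\label{masterconst}
V=3\,m_{3/2}^2\left(\avl^2-1\right).
\ee
No expansion about the classical K\"ahler potential has been made.

The foam index also determines the factor $e^K$. Indeed, (\ref{identity}) gives $K'$ as a function of $f$, and $dt=2\,dK'/f^2$ then fixes $K(t)$ on $I$ up to an additive constant and a shift of $t$. Conversely, any smooth bounded $\lambda$ with $d(f\avl)/df>0$ defines a K\"ahler potential with $K''>0$ in this way.

\subsection{Foam as a necessary condition}

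Suppose first that $W$ is constant and that $V>0$ at some point. If the point lies outside $I$, a wormhole exists by remark (a). If it lies in $I$, (\ref{masterconst}) gives $\avl>1$, so $\lambda(q)>1$ for some $q<f$. More precisely,
\be\label{sharp}
\sup_{q<f}\lambda(q)^2\ \ge\ 1+\frac{V}{3m_{3/2}^2}\,,
\ee
and this is sharp, being an equality for $K=-n\ln t$. An isolated minimum in $t$ with $V\ge0$ has points with $V>0$ next to it, so it too implies a wormhole.

Now include instanton terms,
\be\label{series}
W=W_0+\sum_{k\ge1}A_k\,z^k\,,\qquad z=e^{-cT}\,,\quad c>0\,,\quad W_0\ne0\,,
\ee
where the series converges for small $|z|$ and not all $A_k$ vanish. Assume the classical behaviour $tK'\to-3$, and suppose that $V\ge0$ everywhere.

The function $h=W_T/W$ is holomorphic and non-constant near $z=0$, and vanishes there. Fix $t\in I$ so large that $|h|<|K'(t)|$ throughout the disc $|z|\le e^{-ct/2}$. This is possible because $h$ falls exponentially with $t$ and $K'$ only as a power. Then $K'(t)+h(z)$ has no zero in the disc. By the minimum-modulus principle, $|K'+h|<|K'|$ at some point of the boundary circle, that is, for some value of the axion. At that point $V\ge0$ means
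\be
\sqrt{3K''}\le|K'+h|<|K'|\,,
\ee
and (\ref{identity}) again gives $\avl>1$.

We conclude that \emph{without wormholes, a constant superpotential cannot stabilize the dilaton in a Minkowski or de Sitter vacuum. If also $tK'\to-3$, the potential for any superpotential (\ref{series}) is negative somewhere.}

\subsection{Foam as a sufficient condition, and the dilatino as Goldstino}\label{sec:suff}

We next couple $T$ to a hidden pure $SU(N)$ gauge theory with kinetic function $g_0^{-2}+kT$, $k>0$. This respects the shift symmetry in perturbation theory. Gaugino condensation gives~\cite{DRSW}
\be\label{W}
W=A\,e^{-aT}\,,\qquad a=\frac{8\pi^2k}{N}\,,\qquad A\propto e^{-8\pi^2/Ng_0^2}\,.
\ee
The potential then factorizes:
\be\label{factor}
V=\frac{m_{3/2}^2}{K''}\,(a-p)\left(a-K'+\sqrt{3K''}\right),\qquad p(t)\equiv K'+\sqrt{3K''}\,.
\ee
The last factor is positive, so $V$ has the sign of $a-p$. Hence the Minkowski minima are exactly the local maxima of $p$ at which $p=a$. From (\ref{identity}) and (\ref{beta}),
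\be\label{pprops}
p=\frac{f}{\beta_0}\left(1-\avl\right)\quad\hbox{on }I\,,\qquad\qquad
p'=K''\left(1-\frac\beta{\beta_0}\right)\quad\hbox{everywhere}\,.
\ee

Assume now that $\avl<1$ for all large $t$, as is the case if $\lambda(q)<1$ for small $q$. Assume also that the theory has at least one wormhole. By remark (b) there is a point $t_w$ with $\beta<\beta_0$, so that $p'(t_w)>0$. By (\ref{pprops}) and (\ref{class}), $p$ is positive for large $t$ and tends to zero. It therefore attains a positive maximum on $[t_w,\infty)$, at a point $t_0$ which cannot be $t_w$. We choose
\be\label{tuning}
a=p(t_0)>0\,,
\ee
which has the sign required by (\ref{W}). Then $V\ge0$ for all $t\ge t_w$, and $V(t_0)=0$. If $K$ is analytic this zero is isolated, since $p$ is not constant.

At $t_0$ the auxiliary field of $T$ satisfies $K''|F^T|^2=3m_{3/2}^2\ne0$. Supersymmetry is therefore broken, and the fermion in $T$ is the Goldstino absorbed by the gravitino~\cite{DZ}. Near $t_0$, (\ref{factor}) gives $V\simeq2\sqrt{3/K''}\,m_{3/2}^2\,(a-p)$, and (\ref{pprops}) then yields the dilaton mass. The spectrum is
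\be\label{masses}
m_{3/2}=|A|\,e^{[K(t_0)-at_0]/2}\,,\qquad m_\phi^2=6\,\frac{d\beta}{d\phi}\bigg|_{t_0}m_{3/2}^2\ \ge0\,.
\ee
The dilaton mass vanishes only if the maximum of $p$ is degenerate. Neither $t_0$ nor the condition (\ref{tuning}) involves $A$, which is exponentially small for small $g_0$.

Thus, \emph{if $\avl<1$ at weak coupling and any wormhole exists, there is an exponent $a>0$ for which one condensate gives a Minkowski minimum with broken supersymmetry. The Barbero-Immirzi fermion is the Goldstino, and $m_{3/2}/M_P$ is arbitrarily small.} No other supersymmetry-breaking sector is needed. Equation (\ref{tuning}) is the single tuning that cancels the cosmological constant.

For the superpotential (\ref{W}) a wormhole is sufficient but not necessary. The exact condition on $I$ is that $f(1-\avl)$ have a positive local maximum. For example, if $\lambda$ dips slightly below 1 on a bounded range and equals 1 elsewhere, (\ref{average}) gives $p={\cal O}(1/f)$ at large $f$, and such a maximum exists.

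\subsection{Fixing the Barbero-Immirzi parameter}

With one exponential the axion is massless. As in~\cite{BGW}, a much weaker second term lifts it. Suppose that $m_\phi^2>0$, and take
\be
W=A\,e^{-aT}\left(1-\eta\,e^{-cT}\right),\qquad c>0\,,\quad 0<\eta\ll1\,,
\ee
where the phase of $\eta$ has been absorbed in a shift of $b$. The potential is even in $b$, so $V_b=V_{tb}=0$ at $b=0$.

Consider the equations $V=V_t=0$ on this line, for the unknowns $(a,t)$. At $\eta=0$ their Jacobian is $V_aV_{tt}$, which is non-zero because $V_a=2\sqrt{3/K''}\,m_{3/2}^2$. By the implicit function theorem the solution persists for small $\eta$, with $V_{tt}>0$. The term of first order in $\eta$ at $t_0$, and the resulting axion mass, are
\be
\delta V=-2\sqrt{3/K''}\;c\,\eta\,e^{-ct_0/2}\,m_{3/2}^2\cos cb\,,\qquad
m_b^2=\frac{\sqrt3\,c^3\eta\,e^{-ct_0/2}}{(K'')^{3/2}}\,m_{3/2}^2+{\cal O}(\eta^2)\,.
\ee
Both scalars are now massive, so the Barbero-Immirzi parameter is fixed dynamically. The same argument gives a minimum with any sufficiently small positive vacuum energy. It also shows that the vacuum survives any shift-symmetric correction to $V$ that is small together with its first two derivatives, after a small change in $a$.

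\subsection{Application to known corrections}

The hypotheses are easy to test in the Jordan frame. With $\Omega=e^{-K/3}$, (\ref{identity}) reads
\be
\avl^{-2}=1-\Omega\,\Omega''/\Omega'^2\,.
\ee
Hence a wormhole exists if $\Omega''>0$ anywhere. Consider the form found in type IIB compactifications with $\alpha'^3$~\cite{BBHL} and logarithmic loop~\cite{ACL} corrections, restricted to one modulus:
\be
K=-2\ln Y\,,\qquad Y=t^{3/2}+\xi+\zeta\ln t\,.
\ee
Direct differentiation gives
\be
\Omega''=\frac{1}{2\,t^{1/2}\,Y^{4/3}}\left[\xi+\zeta\ln t-\frac83\zeta-\frac{4\zeta\,(3\xi+3\zeta\ln t+\zeta)}{9\,t^{3/2}}\right].
\ee
For $\zeta=0$ and $\xi>0$ this is positive, so the $\alpha'^3$ correction produces regular wormholes in a theory that was marginal classically. For $\xi>0$ and sufficiently small $\zeta<0$, it is positive at finite $t$ and negative as $t\to\infty$. Both hypotheses of Section~\ref{sec:suff} then hold, and there is a Minkowski minimum with no uplifting sector. We do not claim that a particular compactification provides the small exponent $a$ that this requires.

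\subsection{Analysis of an exactly solvable model}

Finally, we give a model in which the wormhole threshold and the vacuum can both be found in closed form. For $0<\epsilon<2/3$, define $K(t)$ through a parameter $x>0$:
\be\label{model}
t=\frac1x+6\epsilon\,(\ln x-x)\,,\qquad
K=3\ln x-27\epsilon x+12\epsilon x^2+3\epsilon^2x^2\,(9-10x+3x^2)\,.
\ee
Let $B(x)=1-6\epsilon x(1-x)$, which is positive for this range of $\epsilon$. Then
\be
\frac{dt}{dx}=-\frac{B}{x^2}\,,\qquad \frac{dK}{dx}=\frac{3B}{x}\,(1-3\epsilon x+2\epsilon x^2)\,,
\ee
so $t$ covers the real line once, and
\be
K'=-3x\,(1-3\epsilon x+2\epsilon x^2)\,,\qquad K''=3x^2\,,\qquad f=\sqrt6\,x\,,\qquad \beta=\beta_0/B\,.
\ee
The conditions (\ref{class}) hold. At weak coupling $\Omega=t+6\epsilon\ln t+{\cal O}(1)$, and the classical action (\ref{action}) is recovered as $\epsilon\to0$.

With $y=q/\sqrt6$, the foam index (\ref{index}) is
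\be
\lambda=\frac2\pi\int_0^{\pi/2}B(y\sin\theta)\,d\theta=1+3\epsilon\,y\left(y-\frac4\pi\right).
\ee
Wormholes exist precisely for $y>4/\pi$. The average (\ref{average}) is $\avl=1-3\epsilon x+2\epsilon x^2$, in agreement with (\ref{identity}).

The function $p=3\epsilon x^2(3-2x)$ has its global maximum at $x=1$, so the tuning (\ref{tuning}) is $a=3\epsilon$. The potential (\ref{factor}) becomes
\be\label{Vmodel}
V=3\epsilon\,|A|^2e^{K-3\epsilon t}\;\frac{(1-x)^2(1+2x)}{x^2}\left[2x+\epsilon\,(1-x)^2(1+2x)\right].
\ee
It is non-negative on the whole field space and vanishes only at $x=1$. There (\ref{masses}) gives
\be
m_{3/2}=|A|\,e^{-9\epsilon+12\epsilon^2}\,,\qquad m_\phi^2=24\,\epsilon\,m_{3/2}^2\,.
\ee

This vacuum is itself the asymptotic value of a wormhole. The symmetric trajectory turning at $x=y$ reaches $x=1$ at both ends if
\be
\frac2\pi\int_1^y\frac{B(x)\,dx}{\sqrt{y^2-x^2}}=1\,.
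\ee
The left-hand side tends to zero as $y\to1$ and grows as $3\epsilon y^2$, so a solution exists. For small $\epsilon$ it is $y\simeq(2/3\pi\epsilon)^{1/3}$. Then $B-1={\cal O}(\epsilon^{1/3})$ along the entire wormhole, so both the wormhole and the vacuum lie where the corrections to (\ref{action}) are small.

The stability problem raised in~\cite{BO} for the gravitino condensate does not arise here. Minkowski space solves the tree-level equations and has no tachyonic fluctuation, so the one-loop vacuum energy has no imaginary part. Moreover, $V\ge0$ implies the dominant energy condition for the scalars, and the positive-energy theorem~\cite{Witten} then excludes decay by nucleation of a scalar bubble. By the usual power counting, loop corrections to $V$ are of order $m_{3/2}^2\Lambda^2/16\pi^2$. We therefore expect them to require only a small retuning of $a$ when $\Lambda^2\ll16\pi^2\epsilon M_P^2$.

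\section{Conclusions}

We have shown that the scalar potential of the Barbero-Immirzi superfield is related to its wormholes by the exact formula (\ref{master}). The classical theory lies at the threshold for wormholes and has no-scale structure, and (\ref{identity}) shows that these are the same property. When the superpotential has a constant term, wormholes are necessary for a non-trivial non-negative potential. When they appear only away from weak coupling, they guarantee a supersymmetry-breaking Minkowski minimum for one gaugino condensate with a suitable exponent.

The model (\ref{model}) has the features sought in~\cite{EM}: a non-negative potential vanishing at its minimum, the dilatino as Goldstino, and a light gravitino. In addition its dilaton is stabilized, its $F$-term is derived, and all its masses can lie far below the cut-off. It does not use an enhanced four-gravitino coupling, which we have seen to be unavailable.

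These results hold in two-derivative supergravity with one light chiral multiplet. The cosmological constant is tuned, as it was in~\cite{EM}. We have used only the existence of wormhole solutions, and have assumed nothing about their weight in the gravitational path integral. We have not computed the K\"ahler potential induced by D-particle foam, but once it is known the single integral (\ref{index}) will show whether it meets the criteria found here. Whether (\ref{master}) extends to several multiplets remains open.

\end{document}
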